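\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wk}{\widetilde{\kappa}}
\newcommand{\bs}{{\bar\sigma}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Reduction of reaction networks by elimination\\ of arbitrary sets of species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the fast species of a reaction network are set to their steady state values, a system of ordinary differential equations for the slow species remains. S\'aez, Wiuf and Feliu showed that this system comes from an explicit reduced reaction network, provided the fast species are noninteracting and enter the rate functions linearly.

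We remove both hypotheses. For any set of fast species, any kinetics and any choice of their steady state, we construct a reduced network whose reactions are the elementary routes of the mechanism. Its rates are explicit subtraction-free rational functions of the original rates, and they specialise to those of S\'aez, Wiuf and Feliu. Moreover, every reversible route satisfies the flux--force relation exactly, at any distance from equilibrium. This extends Hill's relation for cycle fluxes to nonlinear mechanisms. The known reductions that use a basis of routes violate the relation in general, and we show that no elementary route of a reversible network can be left out. The rates are sums over bases of a lattice, weighted by congruence conditions. We illustrate them with a surface reaction and a branched chain reaction.
\end{abstract}

\section{Introduction}

Models of chemical and biochemical systems usually contain short-lived species, such as enzyme complexes, radicals or adsorbed atoms. The quasi-steady state approximation removes them: their steady state equations are solved, and the solution is inserted into the equations of the other species. The outcome is a smaller system of ordinary differential equations (ODEs). To use it as a chemical model, one needs to know which reactions it describes and at what rates they proceed.

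S\'aez, Wiuf and Feliu \cite{SWF} answered this question under two hypotheses. The set $\cU$ of eliminated species must be \emph{noninteracting}, so that no complex contains more than one molecule from $\cU$, and the rate functions must be linear in the concentrations of these species. The reactions are then the edges of a graph on $\cU$. The reduced reactions are cycles of this graph, and their rates are sums over spanning trees. Later work extended the elimination step to sets that are noninteracting only in the reactants \cite{SWF19}, and compared the noninteracting case with singular perturbation theory \cite{FLWW}. Dimerisation, dissociative adsorption and chain branching all violate the hypotheses of \cite{SWF}, and for them the graph is not defined.

For general mechanisms one can follow Horiuti and Temkin \cite{Horiuti,Temkin} and use a basis of \emph{routes}, that is, of combinations of reactions in which the fast species cancel. This is also the basis of the thermodynamic coarse-graining in \cite{WRE,AFE20,AFE23}. These reductions lose the \emph{flux--force relation}, which says that the ratio of the forward and backward rates of a reaction is the exponential of its affinity. A reduced reaction may even run against its own affinity \cite{WRE}. For the cycles of a graph the relation does hold, by a theorem of Hill \cite{Hill}, but his method requires linear kinetics.

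The purpose of this paper is to give one formula that applies to every set $\cU$ and every kinetics, contains the theorem of \cite{SWF}, and satisfies the flux--force relation. As an example, consider the oxidation of CO and H$_2$ on a surface with free sites Z:
\begin{equation}\label{eq:surface}
\begin{aligned}
r_1,\bar r_1&\colon\ \mathrm{O_2+2Z\rightleftharpoons 2ZO},\\
r_2,\bar r_2&\colon\ \mathrm{CO+ZO\rightleftharpoons CO_2+Z},\\
r_3,\bar r_3&\colon\ \mathrm{H_2+ZO\rightleftharpoons H_2O+Z}.
\end{aligned}
\end{equation}
We take mass-action kinetics with forward rates $v_i$, backward rates $\bar v_i$ and rate constants $k_i,\bar k_i$. The set $\cU=\{\mathrm Z,\mathrm{ZO}\}$ satisfies neither hypothesis of \cite{SWF}. Its steady state equation
\begin{equation}\label{eq:surfacess}
2(v_1-\bar v_1)-(v_2-\bar v_2)-(v_3-\bar v_3)=0
\end{equation}
is quadratic in the concentrations of Z and ZO. Evaluate the rates at its positive solution, for a given total amount of sites, and put
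\[
h_i=v_i+\bar v_i\quad (i=2,3),\qquad
D=2v_1+\frac{\bar v_2^{\,2}}{h_2}+\frac{\bar v_3^{\,2}}{h_3},\qquad
\theta=\frac{v_2\bar v_3+\bar v_2v_3}{h_2h_3}.
\]
Our construction gives the following reduced network:
\begin{equation}\label{eq:surfacered}
\begin{array}{lcc}
\text{reaction}&\text{forward rate}&\text{backward rate}\\[2pt]
\mathrm{O_2+2CO\rightleftharpoons 2CO_2}& v_1v_2^2/(h_2D)&\bar v_1\bar v_2^{\,2}/(h_2D)\\[2pt]
\mathrm{O_2+2H_2\rightleftharpoons 2H_2O}& v_1v_3^2/(h_3D)&\bar v_1\bar v_3^{\,2}/(h_3D)\\[2pt]
\mathrm{CO+H_2O\rightleftharpoons CO_2+H_2}& v_2\bar v_3\,\theta/D&\bar v_2v_3\,\theta/D.
\end{array}
\end{equation}
It reproduces the ODE system of the five gases exactly. In each row the surface concentrations cancel from the ratio of the two rates. In the first row, for instance, the ratio is
\[
\frac{k_1k_2^2}{\bar k_1\bar k_2^{\,2}}\cdot\frac{x_{\mathrm{O_2}}\,x_{\mathrm{CO}}^2}{x_{\mathrm{CO_2}}^2},
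\]
just as for an elementary reaction with the correct equilibrium constant.

The general statement is Theorem~\ref{thm:main}. Spanning trees are replaced by those bases of reaction vectors whose cone contains a fixed direction. This part of the construction is a form of Warren's barycentric coordinates \cite{Warren}. On its own it gives the wrong ratio, already in \eqref{eq:surface}, because a route may use a reaction more than once. The new step is to lift the rates to the group algebra of a finite quotient of the stoichiometric lattice. The lift preserves the steady state equations and produces the correct powers, such as $v_2^2$ in \eqref{eq:surfacered}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:elim} describes the elimination step and recalls the theorem of \cite{SWF}. We construct the reduced network in Section~\ref{sec:reduced}. Section~\ref{sec:properties} treats its kinetics, its conservation laws and its minimality. Section~\ref{sec:previous} compares it with earlier constructions. The proofs are collected in Section~\ref{sec:proofs}.

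\section{Preliminaries}\label{sec:prelim}

\paragraph{Reaction networks.}
We consider species $S_1,\dots,S_p,U_1,\dots,U_m$ and put $\cU=\{U_1,\dots,U_m\}$. The concentrations are written $(x,u)\in\R^p_{\ge0}\times\R^m_{\ge0}$, and $\zeta$ and $\rho$ are the projections of $\R^{p+m}$ onto $\R^p$ and $\R^m$. A \textbf{reaction network} is a finite set $\cR$ of reactions $r\colon y_r\to y'_r$, where $y_r\ne y'_r$ lie in $\R^{p+m}_{\ge0}$. Parallel reactions are allowed. We assume that molecules of the species in $\cU$ are counted by integers, so that
\[
b_r=\rho(y'_r-y_r)\in\Z^m .
\]
A \textbf{kinetics} is a family of nonnegative rate functions $\kappa_r(x,u)$, and the associated ODE system is
\[
(\dot x,\dot u)=\sum_{r\in\cR}\kappa_r(x,u)(y'_r-y_r).
\]
\textbf{Mass-action kinetics} is given by $\kappa_r(x,u)=k_r\,(x,u)^{y_r}$ with $k_r>0$. Here and below $z^a=\prod_i z_i^{a_i}$, with $0^0=1$. For a set $F$ of indices we put $z^F=\prod_{i\in F}z_i$.

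\paragraph{Reversible reactions.}
We fix a collection of disjoint pairs $\{r,\bar r\}\subseteq\cR$ with $y_{\bar r}=y'_r$ and $y'_{\bar r}=y_r$. The reactions in these pairs are called \textbf{reversible} and the others irreversible. For $z\in\R^\cR$ define $\bar z\in\R^\cR$ by $\bar z_r=z_{\bar r}$ if $r$ is reversible and $\bar z_r=0$ otherwise. The sum $\sum_r z_r(y'_r-y_r)$ depends only on the \emph{net} vector $z-\bar z$.

\paragraph{Routes.}
The \textbf{flux cone} is
\[
K=\Big\{v\in\R^\cR_{\ge0}\ \Big|\ \sum_{r\in\cR}v_rb_r=0\Big\}.
\]
A \textbf{route} is a nonzero integer vector $\sigma\in K$. We write it as a sum of reactions, such as $r_1+2r_2$. A route is \textbf{elementary} if its entries have greatest common divisor $1$ and every linear relation among the vectors $b_r$, $r\in\supp\sigma$, is a multiple of $\sigma$. The elementary routes are the primitive generators of the extreme rays of $K$, also known as elementary flux modes \cite{SH,MR}. They form a finite set $\cE$. A route $\sigma$ is \textbf{reversible} if all reactions in its support are. In that case $\bs$ is a route, and it is elementary if $\sigma$ is.

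\paragraph{Bases and lattices.}
For $F\subseteq\cR$, let $V_F$ be the real span and $L_F$ the integer span of the vectors $b_r$, $r\in F$. Put $V=V_\cR$, $L=L_\cR$ and $V_\sigma=V_{\supp\sigma}$. If $V_F=V$, the \textbf{index} of $F$ is
\[
\iota(F)=[L:L_F].
\]
A set $\tau\subseteq\cR$ is a \textbf{basis} if the family $(b_r)_{r\in\tau}$ is a basis of $V$. Then $\iota(\tau)$ is the absolute value of the determinant of this family, computed in a $\Z$-basis of $L$. In the same way we speak of sets of reactions as bases of subspaces and of quotients of $V$. A vector $\xi\in V$ is \textbf{generic} if it lies in no subspace $V_F\ne V$.

A subgroup $\Lambda\subseteq L$ of finite index is \textbf{admissible} if $\Lambda\subseteq L_\tau$ for every basis $\tau$. The largest admissible lattice, and our default choice, is
\[
\Lambda_0=\bigcap_{\tau\text{ basis}}L_\tau .
\]
If $N$ is a common multiple of the indices of all bases, then $NL$ is admissible as well.

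For a subspace $W$ of the form $V_F$, let $\cR_W=\{r\in\cR\mid b_r\in W\}$. This subnetwork is closed under reversal. If $\Lambda$ is admissible for $\cR$, then $\Lambda\cap W$ is admissible for $\cR_W$. Indeed, a basis $\tau'$ of $W$ extends to a basis $\tau$ of $V$, and $\Lambda\cap W\subseteq L_\tau\cap W=L_{\tau'}$.

\section{Elimination of variables}\label{sec:elim}

\begin{definition}
A \textbf{steady state map} for $\cU$ is a function $\varphi\colon\widetilde\Omega\to\R^m_{\ge0}$, with $\widetilde\Omega\subseteq\R^p_{\ge0}$, such that $\kappa$ is defined and $\dot u=0$ at $(x,\varphi(x))$ for all $x\in\widetilde\Omega$. Equivalently,
\[
v(x):=\kappa(x,\varphi(x))\in K\qquad\text{for all }x\in\widetilde\Omega .
\]
The corresponding \textbf{reduced ODE system} is
\begin{equation}\label{eq:redODE}
\dot x=\sum_{r\in\cR}v_r(x)\,\zeta(y'_r-y_r),\qquad x\in\widetilde\Omega .
\end{equation}
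\end{definition}

Without such a map there is no reduced system to interpret, so we take $\varphi$ as given. It need not be unique, rational or positive. Whether \eqref{eq:redODE} approximates the original dynamics is a separate question, for which we refer to \cite{FLWW}.

\begin{example}\label{ex:surface}
In \eqref{eq:surface}, fix $x>0$ and $u_{\mathrm Z}+u_{\mathrm{ZO}}=T>0$. The left side of \eqref{eq:surfacess} decreases strictly with $u_{\mathrm{ZO}}$. It is positive at $u_{\mathrm{ZO}}=0$ and negative at $u_{\mathrm{ZO}}=T$. Hence each $T$ gives a positive steady state map on $\R^5_{>0}$.
\end{example}

\begin{example}\label{ex:chain}
Consider a branched chain mechanism with mass-action kinetics, in which $\mathrm{H_w}$ denotes hydrogen bound to the wall:
\begin{align*}
r_1&\colon \mathrm{H_2\to 2H}, & r_2&\colon\mathrm{H+O_2\to OH+O},\\
r_3&\colon\mathrm{O+H_2\to OH+H}, & r_4&\colon\mathrm{OH+H_2\to H_2O+H},\\
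r_5&\colon\mathrm{H+O_2\to HO_2}, & r_6&\colon\mathrm{H\to H_w}.
\end{align*}
The species in $\cU=\{\mathrm{H,O,OH}\}$ interact in the products. The steady state equations are $v_3=v_2$, $v_4=2v_2$ and $2v_1+2v_2=v_5+v_6$. They are linear in $u$, as in \cite{SWF19}, and give
\[
u_{\mathrm H}=\frac{2k_1x_{\mathrm{H_2}}}{(k_5-2k_2)x_{\mathrm{O_2}}+k_6}.
\]
We obtain a positive rational steady state map on the set of $x>0$ where the denominator is positive.
\end{example}

\paragraph{Linearly eliminable sets.}
We recall the setting of \cite{SWF}. Let $e_1,\dots,e_m$ be the unit vectors of $\R^m$, and put $e_*=0$ and $u_*=1$. The set $\cU$ is noninteracting if each reaction satisfies $\rho(y_r)=e_{s(r)}$ and $\rho(y'_r)=e_{s'(r)}$ for some $s(r),s'(r)\in\{1,\dots,m,*\}$. The reactions that involve $\cU$ are then the edges $s(r)\to s'(r)$ of a multidigraph. The set $\cU$ is \textbf{linearly eliminable} if, in addition,
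\begin{itemize}
\item these reactions have rates $\kappa_r(x,u)=u_{s(r)}\lambda_r(x)$, with labels $\lambda_r(x)$ that are positive for $x>0$, and
\item each connected component $H$ has a spanning tree directed towards one of its nodes, this node being $*$ if $*\in H$.
\end{itemize}
Let $\mathcal T_H(i)$ be the set of spanning trees of $H$ directed towards $i$. By \cite{FW,SWF}, a steady state map is given by
\begin{equation}\label{eq:oldphi}
u_i=q_H(x)\sum_{\tau\in\mathcal T_H(i)}\lambda(x)^\tau,\qquad i\in H .
\end{equation}
The factor $q_H(x)\ge0$ is determined by $u_*=1$ if $*\in H$, and by a prescribed total amount $\sum_{i\in H}u_i$ otherwise.

For a directed cycle $\sigma$ in $H$, let $\mathcal C_H(\sigma)$ be the set of spanning subgraphs of $H$ that consist of $\sigma$ and a forest directed towards $\sigma$. The main theorem of \cite{SWF} states that \eqref{eq:redODE} is the ODE system of the following network. Each reaction that does not involve $\cU$ is kept, with rate $v_r(x)$. Each cycle $\sigma$ with a nonzero net effect and $\mathcal C_H(\sigma)\neq\emptyset$ contributes the sum of its reactions, with $\cU$ deleted, at the rate
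\begin{equation}\label{eq:oldrate}
q_H(x)\sum_{\gamma\in\mathcal C_H(\sigma)}\lambda(x)^\gamma .
\end{equation}

\section{Reduced reaction network}\label{sec:reduced}

From now on $\cU$ and $\kappa$ are arbitrary. We fix an admissible lattice $\Lambda$ and assign a weight $w_\sigma(v)$ to every $\sigma\in\cE$ and $v\in K$. These functions depend on the stoichiometry, but not on the kinetics.

We first define the label of a set of reactions. Let $N_r$ be the order of $b_r$ in the finite group $L/\Lambda$. For $v\in\R^\cR_{\ge0}$ and $0\le j<N_r$ put
\begin{equation}\label{eq:pir}
\pi_r(j)=\frac{v_r^{\,N_r-j}\,\bar v_r^{\,j}}{h_r},\qquad h_r=\sum_{i=0}^{N_r-1}v_r^{\,N_r-1-i}\,\bar v_r^{\,i},
\end{equation}
with $\pi_r(j)=0$ if $v_r=0$. Thus $v_r$ is split into $N_r$ parts in geometric progression with ratio $\bar v_r/v_r$. The \textbf{label} of $F\subseteq\cR$ is
\begin{equation}\label{eq:piF}
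\pi(F)=\sum_{\nu}\ \prod_{r\in F}\pi_r(\nu_r),
\end{equation}
where the sum is over all $\nu\in\Z^F$ with $0\le\nu_r<N_r$ and $\sum_{r\in F}\nu_rb_r\in\Lambda$. It is a continuous function of $v$. Since $\sum_j\pi_r(j)=v_r$ and $\nu=0$ always occurs,
\begin{equation}\label{eq:pibounds}
\prod_{r\in F}\pi_r(0)\le\pi(F)\le v^F .
\end{equation}
If $\Lambda=L$, or if all reactions in $F$ are irreversible, then simply $\pi(F)=v^F$.

Next we define the sets that replace $\mathcal T_H(i)$ and $\mathcal C_H(\sigma)$. Choose a generic $\xi\in V$, which plays the role of the root.
\begin{itemize}
\item $\Theta_\xi$ is the set of bases in which all coordinates of $\xi$ are positive.
\item For $\sigma\in\cE$, $\Gamma_\xi(\sigma)$ is the set of unions $\supp\sigma\cup F$, where $F$ is a basis of $V/V_\sigma$ in which all coordinates of the class of $\xi$ are positive. If $V_\sigma=V$, then $\Gamma_\xi(\sigma)=\{\supp\sigma\}$.
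\end{itemize}
Put
\begin{equation}\label{eq:DPi}
D(v)=\sum_{\tau\in\Theta_\xi}\iota(\tau)\,\pi(\tau),\qquad
\Pi_\sigma(v)=\sum_{\gamma\in\Gamma_\xi(\sigma)}\iota(\gamma)\,\pi(\gamma).
\end{equation}
We call $v\in K$ \textbf{regular} if $V_{\supp v}=V$. Every positive $v\in K$ is regular.

\begin{proposition}[Independence of the root]\label{prop:root}
For $v\in K$, the numbers $D(v)$ and $\Pi_\sigma(v)$ do not depend on $\xi$. If $v$ is regular, then $D(v)>0$.
\end{proposition}

\begin{definition}\label{def:weights}
The \textbf{weight} of $\sigma\in\cE$ at a regular $v\in K$ is
\[
w_\sigma(v)=\Pi_\sigma(v)/D(v).
\]
If $v$ is not regular, let $W=V_{\supp v}$. Then $v$ is regular for the subnetwork $\cR_W$, and we compute the weights there, with the lattice $\Lambda\cap W$. Routes whose support is not contained in $\cR_W$ get weight $0$.
\end{definition}

On each set of vectors $v\in K$ with a fixed support, $w_\sigma$ is a quotient of two polynomials with nonnegative integer coefficients. We call such a quotient \textbf{subtraction-free}.

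\begin{theorem}[Route weights]\label{thm:weights}
There is a constant $c$ such that the following statements hold for all $v\in K$.
\begin{enumerate}[(A)]
\item $\displaystyle v-\bar v=\sum_{\sigma\in\cE}w_\sigma(v)\,(\sigma-\bs)$.
\item $w_\sigma(v)\,v^{\bs}=w_{\bs}(v)\,v^\sigma$ for every reversible $\sigma\in\cE$.
\item $0\le w_\sigma(v)\le c\min_{r\in\supp\sigma}v_r$ for every $\sigma\in\cE$, and $w_\sigma(v)>0$ whenever this minimum is positive.
\end{enumerate}
\end{theorem}

For $\sigma\in\cE$ let
\[
y_\sigma=\sum_{r}\sigma_r\,\zeta(y_r),\qquad y'_\sigma=\sum_r\sigma_r\,\zeta(y'_r),
\]
and let $\Delta=\{\sigma\in\cE\mid y_\sigma\ne y'_\sigma\}$.

\begin{definition}\label{def:reduced}
Let $\varphi$ be a steady state map. The \textbf{reduced reaction network} has species $S_1,\dots,S_p$ and one reaction $y_\sigma\to y'_\sigma$ for each $\sigma\in\Delta$, with rate function
\[
\wk_\sigma(x)=w_\sigma\big(\kappa(x,\varphi(x))\big),\qquad x\in\widetilde\Omega .
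\]
\end{definition}

\begin{theorem}[\textbf{Reduced reaction network}]\label{thm:main}
Let $\cU$ be any set of species, $\kappa$ any kinetics and $\varphi$ any steady state map for $\cU$.
\begin{enumerate}[(i)]
\item The ODE system of the reduced reaction network is \eqref{eq:redODE}.
\item The rate $\wk_\sigma(x)$ is positive exactly when all reactions of $\sigma$ have positive rate at $(x,\varphi(x))$. For each fixed support of $v(x)$, it is a subtraction-free rational function of $v(x)$.
\item If $\sigma\in\Delta$ is reversible, then $\bs\in\Delta$ gives the reverse reaction. Whenever the reactions of $\bs$ have positive rates, the flux--force relation holds:
\[
\frac{\wk_\sigma(x)}{\wk_{\bs}(x)}=\prod_{r\in\supp\sigma}\left(\frac{\kappa_r(x,\varphi(x))}{\kappa_{\bar r}(x,\varphi(x))}\right)^{\sigma_r}.
\]
\item Suppose that $\cU$ is linearly eliminable, $\varphi$ is given by \eqref{eq:oldphi} and $\Lambda=\Lambda_0$. Then, up to reactions whose rate is identically zero, the reduced network and its rate functions are those of \cite{SWF}.
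\end{enumerate}
\end{theorem}

\noindent\textbf{Procedure.} When $v(x)$ is regular, the reduced network is found in four steps.
\begin{enumerate}[(1)]
\item List the elementary routes, and keep those with $y_\sigma\ne y'_\sigma$.
\item Find an admissible lattice and the orders $N_r$. This step can be skipped if no reaction is reversible.
\item Compute $D$ and each $\Pi_\sigma$ from \eqref{eq:DPi}. A different $\xi$ may be used for each sum.
\item Substitute $v=\kappa(x,\varphi(x))$ into $\Pi_\sigma/D$.
\end{enumerate}
Only the last step involves the kinetics. As with cycles and spanning trees, the numbers of routes and bases can grow exponentially with the size of the network.

\begin{example}
For \eqref{eq:surface}, identify $L$ with $\Z$ by counting ZO. Then $b_{r_1}=2$ and $b_{r_2}=b_{r_3}=-1$. Every single reaction is a basis, so $\Lambda_0=2\Z$, $N_{r_1}=1$ and $N_{r_2}=N_{r_3}=2$. For $\xi=1$ the set $\Theta_\xi$ consists of $\{r_1\}$, $\{\bar r_2\}$ and $\{\bar r_3\}$, with indices $2,1,1$. This gives the denominator $D$ of the introduction.

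The set $\Delta$ consists of $r_1+2r_2$, $r_1+2r_3$, $r_2+\bar r_3$ and their reverses. Each of them has $\Gamma_\xi(\sigma)=\{\supp\sigma\}$, with index $1$. For $\{r_1,r_2\}$ only $\nu=(0,0)$ occurs in \eqref{eq:piF}, while for $\{r_2,\bar r_3\}$ both $(0,0)$ and $(1,1)$ occur. Hence
\[
\pi(\{r_1,r_2\})=\frac{v_1v_2^2}{h_2},\qquad
\pi(\{r_2,\bar r_3\})=\frac{v_2^2\bar v_3^{\,2}+v_2\bar v_2\bar v_3v_3}{h_2h_3}=v_2\bar v_3\,\theta .
\]
The other routes are treated in the same way, and we obtain \eqref{eq:surfacered}.
\end{example}

\begin{example}
In Example~\ref{ex:chain} no reaction is reversible, so $\pi(F)=v^F$. The elementary routes are
\[
\sigma_j=r_1+2r_j,\qquad \sigma'_j=r_2+r_3+2r_4+2r_j,\qquad j=5,6 .
\]
Use the coordinates (H, O, OH) and take $\xi=(-1,\varepsilon^2,\varepsilon)$ with $\varepsilon>0$ small. Then $\Theta_\xi$ consists of the two bases $\{r_2,r_3,r_j\}$, both of index $2$, and $D=2v_2v_3(v_5+v_6)$. The only element of $\Gamma_\xi(\sigma_j)$ is $\{r_1,r_2,r_3,r_j\}$, of index $2$. The only element of $\Gamma_\xi(\sigma'_j)$ is $\supp\sigma'_j$, of index $1$. Using $v_4=2v_2$ and writing $f_j=v_j/(v_5+v_6)$, we find the reduced network
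\begin{align*}
\mathrm{H_2+2O_2}&\xrightarrow{\ v_1f_5\ }\mathrm{2HO_2},&
\mathrm{3H_2+3O_2}&\xrightarrow{\ v_2f_5\ }\mathrm{2H_2O+2HO_2},\\
\mathrm{H_2}&\xrightarrow{\ v_1f_6\ }\mathrm{2H_w},&
\mathrm{3H_2+O_2}&\xrightarrow{\ v_2f_6\ }\mathrm{2H_2O+2H_w}.
\end{align*}
Its rates are rational functions of $x$, because $\varphi$ is rational.
\end{example}

\section{Basic properties of the reduced reaction network}\label{sec:properties}

\subsection{Rate functions and kinetics}

A kinetics is called \emph{standard} in \cite{SWF} if each rate vanishes whenever a species of the reactant is absent. A species occurs in $y_\sigma$ only if it occurs in the reactant of some reaction of $\sigma$. By Theorem~\ref{thm:main}(ii), the reduced kinetics is therefore standard whenever $\kappa$ is. For mass-action kinetics more can be said.

\begin{proposition}[Mass-action kinetics]\label{prop:massaction}
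Assume that all reactions are reversible and that $\kappa$ is mass-action. Let $x$ and $\varphi(x)$ be positive, and put $v=v(x)$.
\begin{enumerate}[(i)]
\item For $\sigma\in\Delta$ we have $\wk_\sigma(x)=Q_\sigma(x)\,k^\sigma x^{y_\sigma}$, where $Q_\sigma(x)=Q_{\bs}(x)>0$.
\item Suppose that the original network is detailed balanced at a positive point $(x_*,u_*)$, that is, $\kappa_r=\kappa_{\bar r}$ there for all $r$. Then $k^\sigma x_*^{y_\sigma}=k^{\bs}x_*^{y'_\sigma}$ for all $\sigma\in\cE$, and
\[
\sum_{r\in\cR}(v_r-\bar v_r)\ln\frac{v_r}{\bar v_r}
=\sum_{\sigma\in\Delta}\big(\wk_\sigma(x)-\wk_{\bs}(x)\big)\ln\frac{\wk_\sigma(x)}{\wk_{\bs}(x)} .
\]
\end{enumerate}
\end{proposition}

By (i), the reduced kinetics is mass-action up to a factor common to each reaction and its reverse. By (ii), the two networks have the same entropy production, given by the same formula, and each reduced reaction makes a nonnegative contribution to it.

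The weights $w_\sigma$ are continuous at every regular $v$. At the other points of $K$ we do not claim continuity for a fixed lattice. It can be achieved by averaging over finitely many lattices.

\begin{proposition}[Continuous kinetics]\label{prop:continuous}
There are explicit continuous functions $\widehat w_\sigma\colon K\to\R_{\ge0}$, $\sigma\in\cE$, that satisfy \textup{(A)--(C)} and are subtraction-free for each fixed support. If $\Lambda_0=L$, they equal the weights defined by $\Lambda_0$. Theorem~\ref{thm:main} and Proposition~\ref{prop:massaction} hold with $\widehat w$ in place of $w$, and the reduced kinetics is then continuous on all of $\widetilde\Omega$ whenever $\kappa$ and $\varphi$ are continuous.
\end{proposition}

\subsection{Conservation laws}

Let $S$ be the span of the vectors $y'_r-y_r$, $r\in\cR$, and $\widetilde S$ the span of the vectors $y'_\sigma-y_\sigma$, $\sigma\in\Delta$. The conservation laws of the two networks are given by $S^\perp$ and $\widetilde S^\perp$.

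\begin{proposition}[Conservation laws]\label{prop:conservation}
We have $\zeta(S^\perp)\subseteq\widetilde S^\perp$. Equality holds if $K$ contains a positive vector.
\end{proposition}

For a noninteracting set, $K$ contains a positive vector exactly when all components of the graph are strongly connected. This is the condition used in \cite{SWF}. The corresponding statement for a basis of routes appears in \cite{AFE20}.

\subsection{Minimality}

The three reversible reactions in \eqref{eq:surfacered} are linearly dependent, and two of them would be enough to write down the ODE system. The next result shows that the flux--force relation requires all elementary routes, whatever formula is used for the rates.

\begin{proposition}[All elementary routes are needed]\label{prop:minimal}
Assume that all reactions are reversible. Let $\cF$ be a finite set of routes that is closed under reversal. Suppose that for every positive $v\in K$ there are numbers $w_\eta\ge0$, $\eta\in\cF$, that satisfy \textup{(A)} and \textup{(B)} with $\cF$ in place of $\cE$. Then for every $\sigma\in\cE$ with $\sigma\ne\bs$ there is an $\eta\in\cF$ such that $\eta-\bar\eta$ is a positive multiple of $\sigma-\bs$.
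\end{proposition}

Every positive $v\in K$ occurs under mass-action kinetics: take $k=v$ and all concentrations equal to $1$. So the proposition applies to any set of routes that is meant to serve for all rate constants. It concerns the routes only. We do not claim that (A)--(C) determine the weights.

\section{Relation to previous work}\label{sec:previous}

\subsection{Routes and coarse-graining}

Identity (A) is the Horiuti--Temkin equation \cite{Horiuti,Temkin} for the net rates, written for all elementary routes instead of a basis. Reductions with a basis preserve the total entropy production \cite{WRE,AFE20,AFE23}. The flux--force relation is proved in \cite{WRE} for a linear catalytic mechanism that reduces to a single reaction. The same paper gives a counterexample with two reduced reactions; see also \cite[Eq.~(38)]{AFE20}. In \cite[Section IV.A]{AFE23} it is pointed out that the reduced entropy production cannot in general be written in the form of Proposition~\ref{prop:massaction}(ii). There is no conflict with our results, because our reduced reactions need not be linearly independent.

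The use of elementary modes as reduced reactions is not new; see \cite{RGZN}. It is also classical that every net flux is a nonnegative sum of elementary modes without cancellations \cite{MR}. For a reversible network and $v>0$, each route in such a sum has $v^\sigma>v^{\bs}$, so its coefficient can be split into a forward and a backward rate with the ratio (B). This argument requires a choice at each point. It gives rate zero to the routes that are not chosen, and to all routes at equilibrium, and it does not recover \eqref{eq:oldrate}. The content of Theorem~\ref{thm:main} is that a single positive rational formula satisfies (A) and (B) and extends \eqref{eq:oldrate}. We are not aware of an earlier formula with these properties.

\subsection{Cycle fluxes}

The rates \eqref{eq:oldrate} have the form of Hill's one-way cycle fluxes, and for them (B) is Hill's relation \cite{Hill}. Peng, Qian, Beard and Ge \cite{PQBG} obtained a flux--force relation for nonlinear mechanisms by passing to the chemical master equation, and a large-volume limit is studied in \cite{CGQS}. Their fluxes are defined through cycles in the space of molecule counts. Ours belong to the finitely many elementary routes, are computed from the deterministic rates alone, and do not require mass-action kinetics.

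\subsection{Barycentric coordinates}

Suppose that $\pi(F)$ is replaced by $v^F$ in \eqref{eq:DPi}. The quotients $\Pi_\sigma/D$ then amount to the rational barycentric coordinates of Wachspress and Warren \cite{Wachspress,Warren} on the cone $K$, with $\Theta_\xi$ encoding a triangulation of the dual cone. For real coefficients, Lemma~\ref{lem:identity} below is thus in essence Warren's result. We prove it directly, since we need coefficients in an algebra. These coordinates do not satisfy (B). For the first reaction in \eqref{eq:surfacered} they give the ratio $v_1v_2/(\bar v_1\bar v_2)$, which depends on the surface concentrations. The labels \eqref{eq:piF} correct this. The proof of (B) compares the lattice points of an open and a closed cone, an idea familiar from combinatorial reciprocity \cite{Stanley}.

\section{Proofs}\label{sec:proofs}

We prove the results in the order in which they were stated. We write $F\setminus r$ and $F\cup r$ for $F\setminus\{r\}$ and $F\cup\{r\}$.

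\subsection{Preliminaries}

\begin{lemma}\label{lem:lattice}
Let $\sigma\in\cE$, let $F$ be a basis of $V/V_\sigma$, and put $\gamma=\supp\sigma\cup F$. Let $r\in\supp\sigma$.
\begin{enumerate}[(a)]
\item The set $\gamma\setminus r$ is a basis, and $\iota(\gamma\setminus r)=\sigma_r\,\iota(\gamma)$.
\item If $\nu\in\Z^\gamma$ and $\sum_{r'\in\gamma}\nu_{r'}b_{r'}\in\Lambda$, then $\sigma_r$ divides $\nu_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors indexed by $\gamma$ span $V$, and the relations among them are the multiples of $\sigma$. As $\sigma_r\ne0$, the set $\gamma\setminus r$ is a basis. Since the entries of $\sigma$ have greatest common divisor $1$, the integer relations are the integer multiples of $\sigma$. Hence, for $j\in\Z$,
\[
jb_r\in L_{\gamma\setminus r}\iff \sigma_r\mid j .
\]
Thus the cyclic group $L_\gamma/L_{\gamma\setminus r}$ has order $\sigma_r$, which proves (a). In (b), the inclusion $\Lambda\subseteq L_{\gamma\setminus r}$ gives $\nu_rb_r\in L_{\gamma\setminus r}$.
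\end{proof}

\subsection{Reduced network}

\begin{lemma}\label{lem:identity}
Let $\cA$ be a commutative $\R$-algebra, and let $X_r\in\cA$, $r\in\cR$, satisfy
\begin{equation}\label{eq:balance}
\sum_{r\in\cR}f(b_r)X_r=0\qquad\text{for every linear form $f$ on $V$.}
\end{equation}
Put $\mathbf D=\sum_{\tau\in\Theta_\xi}\iota(\tau)X^\tau$ and $\boldsymbol\Pi_\sigma=\sum_{\gamma\in\Gamma_\xi(\sigma)}\iota(\gamma)X^\gamma$. Then:
\begin{enumerate}[(a)]
\item $\mathbf D$ and $\boldsymbol\Pi_\sigma$ do not depend on the generic vector $\xi$.
\item $X_r\mathbf D=\sum_{\sigma\in\cE}\sigma_r\boldsymbol\Pi_\sigma$ for every $r\in\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We start with $\mathbf D$ and may assume $V\ne0$. The hyperplanes of the form $V_F$ cut $V$ into chambers, and $\Theta_\xi$ is constant on each chamber. It suffices to compare two chambers with a common wall in one such hyperplane $\ker f$. Choose a point $\xi_0$ of this wall that lies on no other hyperplane of the arrangement. Let $\xi_+$ and $\xi_-$ be points close to $\xi_0$ with $\pm f(\xi_\pm)>0$.

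Let $\tau$ be a basis and $r\in\tau$. The $r$-th coordinate with respect to $\tau$ vanishes exactly on $V_{\tau\setminus r}$. So it has the same nonzero sign at $\xi_+$, $\xi_0$ and $\xi_-$, unless $V_{\tau\setminus r}=\ker f$. This exception occurs for at most one $r\in\tau$. Hence $\Theta_{\xi_+}$ and $\Theta_{\xi_-}$ differ only in the bases $F\cup r$ such that $F$ is a basis of $\ker f$ in which $\xi_0$ has positive coordinates. Such a basis lies in $\Theta_{\xi_\pm}$ exactly when $\pm f(b_r)>0$. By linearity of the determinant, $\iota(F\cup r)=c_F|f(b_r)|$ with $c_F$ independent of $r$. The difference of the two sums is therefore
\[
\sum_Fc_FX^F\sum_{r\in\cR}f(b_r)X_r=0 .
\]

This argument uses only \eqref{eq:balance} and the fact that $\iota$ is the absolute value of a determinant. Now fix $\sigma$ and $r\in\supp\sigma$. By Lemma~\ref{lem:lattice}(a),
\[
\iota(\supp\sigma\cup F)=\iota\big((\supp\sigma\setminus r)\cup F\big)/\sigma_r .
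\]
As a function of $F$, this is the absolute value of a determinant on $V/V_\sigma$. The classes of the $b_r$ in $V/V_\sigma$ satisfy \eqref{eq:balance}. After taking out the common factor $X^{\supp\sigma}$, the same argument applies to $\boldsymbol\Pi_\sigma$.

(b) Fix $r$ and a generic $\xi$. For small $\varepsilon>0$ the vector $\xi'=-b_r+\varepsilon\xi$ is generic. Given a basis $\tau$, let $\alpha$ and $\beta$ be the coordinate vectors of $-b_r$ and $\xi$. All entries of $\beta$ are nonzero. So for small $\varepsilon$,
\begin{equation}\label{eq:lex}
\tau\in\Theta_{\xi'}\iff \alpha\ge0,\ \text{ and }\ \beta_{r'}>0\text{ for all $r'\in\tau$ with }\alpha_{r'}=0 .
\end{equation}
Suppose that this holds. Then $r\notin\tau$, since otherwise $\alpha_r=-1$. The relation $b_r+\sum_{r'\in\tau}\alpha_{r'}b_{r'}=0$ is nonnegative, and up to scaling it is the only relation on $\tau\cup r$. Hence it is a positive multiple of a unique $\sigma\in\cE$, and $\sigma_r>0$. The set $F=\{r'\in\tau\mid\alpha_{r'}=0\}$ is a basis of $V/V_\sigma$, in which the class of $\xi$ has the positive coordinates $\beta_{r'}$. Thus $\tau\cup r\in\Gamma_\xi(\sigma)$.

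Conversely, let $\sigma_r>0$ and $\gamma\in\Gamma_\xi(\sigma)$. The basis $\tau=\gamma\setminus r$ has $\alpha_{r'}=\sigma_{r'}/\sigma_r$ and satisfies the right side of \eqref{eq:lex}. So $\tau\mapsto(\sigma,\tau\cup r)$ is a bijection from $\Theta_{\xi'}$ to the set of pairs $(\sigma,\gamma)$ with $\sigma_r>0$ and $\gamma\in\Gamma_\xi(\sigma)$. By part (a) and Lemma~\ref{lem:lattice}(a),
\[
X_r\mathbf D=\sum_{\tau\in\Theta_{\xi'}}\iota(\tau)X^{\tau\cup r}
=\sum_{\sigma\in\cE}\ \sum_{\gamma\in\Gamma_\xi(\sigma)}\sigma_r\,\iota(\gamma)X^\gamma .\qedhere
\]
\end{proof}

We apply the lemma in the real group algebra $\cA$ of $L/\Lambda$. It has a basis of symbols $t^g$, $g\in L/\Lambda$, with $t^gt^{g'}=t^{g+g'}$ and $t^0=1$. We denote by $[Y]_g$ the coefficient of $t^g$ in $Y\in\cA$. Given $v\in\R^\cR_{\ge0}$, put
\[
X_r=\sum_{j=0}^{N_r-1}\pi_r(j)\,t^{jb_r}.
\]
By \eqref{eq:piF} we have $\pi(F)=[X^F]_0$, and hence
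\begin{equation}\label{eq:constterm}
D(v)=[\mathbf D]_0,\qquad \Pi_\sigma(v)=[\boldsymbol\Pi_\sigma]_0 .
\end{equation}

\begin{lemma}\label{lem:lift}
If $r$ is irreversible, then $X_r=v_r$. If $r$ is reversible, then $X_r-X_{\bar r}=v_r-\bar v_r$. In particular, \eqref{eq:balance} holds when $v\in K$.
\end{lemma}

\begin{proof}
If $\bar v_r=0$ or $v_r=0$, then $X_r=v_r$. This settles the irreversible case, and also the reversible case when one of the two rates vanishes. Let $v_r,\bar v_r>0$. We have $N_{\bar r}=N_r=:N$, $h_{\bar r}=h_r$ and $t^{-jb_r}=t^{(N-j)b_r}$. For $1\le j<N$, the term with index $j$ in $X_{\bar r}$ therefore equals the term with index $N-j$ in $X_r$. Only the terms with index $0$ remain, and
\[
X_r-X_{\bar r}=\frac{v_r^N-\bar v_r^{\,N}}{h_r}=v_r-\bar v_r .
\]
Since $b_{\bar r}=-b_r$, it follows that $\sum_rf(b_r)X_r=\sum_rf(b_r)v_r$, which is zero for $v\in K$.
\end{proof}

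The next lemma is the reason for requiring $\Lambda$ to be admissible.

\begin{lemma}\label{lem:reversal}
Let $\sigma\in\cE$ be reversible, and let $F$ be a basis of $V/V_\sigma$. For every $v\in\R^\cR_{\ge0}$,
\[
\pi(\supp\sigma\cup F)\,v^{\bs}=\pi(\supp\bs\cup F)\,v^\sigma .
\]
\end{lemma}

\begin{proof}
Put $C=\supp\sigma$ and $\bar C=\supp\bs$. If $C$ contains a pair $r,\bar r$, then the relation $b_r+b_{\bar r}=0$ forces $\sigma=r+\bar r=\bs$, and there is nothing to prove. So let $C$ and $\bar C$ be disjoint. If $v_r=0$ for some $r\in C\cup\bar C$, both sides vanish by \eqref{eq:pibounds}. Assume therefore that these rates are positive.

Expand the factor $X^F$ in $[X^CX^F]_0$ and in $[X^{\bar C}X^F]_0$. It suffices to prove
\begin{equation}\label{eq:coefficient}
[X^C]_g\,v^{\bs}=[X^{\bar C}]_g\,v^\sigma\qquad\text{for every }g\in L_F .
\end{equation}
Both sides are rational functions, without poles, of the independent positive variables $v_r,\bar v_r$, $r\in C$. Hence it is enough to prove \eqref{eq:coefficient} on the open set where $z_r:=\bar v_r/v_r<1$ for all $r\in C$.

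Put $J_r=v_r-\bar v_r$. By \eqref{eq:pir}, $\pi_r(j)=J_rz_r^j/(1-z_r^{N_r})$. Together with Lemma~\ref{lem:lift}, this gives the convergent series
\[
X_r=J_r\sum_{j\ge0}z_r^j\,t^{jb_r},\qquad X_{\bar r}=X_r-J_r=J_r\sum_{j\ge1}z_r^j\,t^{jb_r}.
\]
Let $P$ be the set of $\nu\in\Z^C_{\ge0}$ with $\sum_{r\in C}\nu_rb_r-g\in\Lambda$. Let $P^\circ$ be the subset where all $\nu_r\ge1$. Then
\[
[X^C]_g=J^C\sum_{\nu\in P}z^\nu,\qquad [X^{\bar C}]_g=J^C\sum_{\nu\in P^\circ}z^\nu .
\]
We claim that $P^\circ=\sigma+P$. The inclusion $\sigma+P\subseteq P^\circ$ follows from $\sum_r\sigma_rb_r=0$. Conversely, let $\nu\in P^\circ$. Since $g\in L_F$, Lemma~\ref{lem:lattice}(b) shows that each $\nu_r$ is a positive multiple of $\sigma_r$. Hence $\nu-\sigma\in P$, and the claim follows.

Consequently $[X^{\bar C}]_g=z^\sigma[X^C]_g$. As $z^\sigma=v^{\bs}/v^\sigma$, this is \eqref{eq:coefficient}.
\end{proof}

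\begin{proof}[Proof of Proposition~\ref{prop:root}: \textbf{Independence of the root}]
The first statement follows from Lemma~\ref{lem:identity}(a), Lemma~\ref{lem:lift} and \eqref{eq:constterm}.

Let $v$ be regular, and let $M(v)>0$ be the maximum of $v^\tau$ over all bases. Choose a basis $\tau$ that attains it. Replacing a reversible $r\in\tau$ by $\bar r$ gives another basis, so $\bar v_r\le v_r$ for all $r\in\tau$. By \eqref{eq:pir}, $\pi_r(0)\ge v_r/N_r$ for these $r$. Compute $D(v)$ with a generic $\xi$ whose coordinates in $\tau$ are positive. By \eqref{eq:pibounds},
\begin{equation}\label{eq:lower}
D(v)\ge\pi(\tau)\ge M(v)\Big/\prod_{r\in\cR}N_r>0 .
\end{equation}
This proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}: \textbf{Route weights}]
Suppose first that $v$ is regular.

(A) If $r$ is reversible, subtract the identities of Lemma~\ref{lem:identity}(b) for $r$ and $\bar r$. If $r$ is irreversible, use the identity for $r$ alone. In both cases Lemma~\ref{lem:lift} gives
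\[
(v_r-\bar v_r)\,\mathbf D=\sum_{\sigma\in\cE}(\sigma_r-\bs_r)\,\boldsymbol\Pi_\sigma .
\]
The factor on the left is a real number. So we may take the coefficient of $t^0$ and divide by $D(v)$.

(B) We have $V_{\bs}=V_\sigma$, so the same sets $F$ occur in $\Gamma_\xi(\sigma)$ and $\Gamma_\xi(\bs)$. Moreover $\iota(\supp\sigma\cup F)=\iota(\supp\bs\cup F)$. The claim follows by summing Lemma~\ref{lem:reversal} over $F$.

(C) Let $r\in\supp\sigma$ and $\gamma\in\Gamma_\xi(\sigma)$. Since $\gamma\setminus r$ is a basis, $\pi(\gamma)\le v^\gamma\le v_rM(v)$. With \eqref{eq:lower}, this gives the upper bound. Now let $v^\sigma>0$. By regularity, $\supp v$ contains a basis $F$ of $V/V_\sigma$. Choose a generic $\xi$ whose class has positive coordinates in $F$. Then $\Pi_\sigma(v)\ge\pi(\supp\sigma\cup F)>0$ by \eqref{eq:pibounds}.

If $v$ is not regular, apply the above to $\cR_W$ with $W=V_{\supp v}$. The elementary routes of $\cR_W$ are those $\sigma\in\cE$ whose support lies in $\cR_W$. For $r\notin\cR_W$, the $r$-th coordinate of both sides of (A) is zero. If $\supp\sigma\not\subseteq\cR_W$, then $w_\sigma(v)=0$ and $v^\sigma=0$, so (B) and (C) hold. There are finitely many subspaces $W$, so one constant $c$ serves for all of them.
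\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: \textbf{Reduced reaction network}]
Fix $x\in\widetilde\Omega$, and put $u=\varphi(x)$ and $v=v(x)$. By (A), the vectors $v$ and $\sum_\sigma w_\sigma(v)\sigma$ have the same net vector. Hence
\[
\sum_{r\in\cR}v_r\,\zeta(y'_r-y_r)=\sum_{\sigma\in\cE}w_\sigma(v)(y'_\sigma-y_\sigma)=\sum_{\sigma\in\Delta}\wk_\sigma(x)(y'_\sigma-y_\sigma),
\]
which is (i). Statement (ii) follows from (C) and Definition~\ref{def:weights}. Statement (iii) follows from (B), since $y_{\bs}=y'_\sigma$ and $y'_{\bs}=y_\sigma$.

(iv) Here $b_r=e_{s'(r)}-e_{s(r)}$. A basis consists of one spanning tree of each component, with arbitrary edge directions, and every basis generates $L$. Thus $\Lambda_0=L$, all indices are $1$, and $\pi(F)=v^F$. The same holds in each subnetwork $\cR_W$. The elementary routes are the directed cycles and the single reactions that do not involve $\cU$. For a reaction $r$ of the latter kind, $\Gamma_\xi(r)=\{\tau\cup r\mid\tau\in\Theta_\xi\}$. Its weight is therefore $v_r$, as required.

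Let $\sigma$ be a cycle in a component $H$. We must show that $w_\sigma(v)$ equals \eqref{eq:oldrate}. Removing an edge $r$ of $\sigma$ maps $\mathcal C_H(\sigma)$ injectively into $\mathcal T_H(s(r))$. By \eqref{eq:oldphi}, the rate \eqref{eq:oldrate} is at most $\lambda_ru_{s(r)}=v_r$. So both rates vanish if $v^\sigma=0$, and we may assume $v^\sigma>0$.

Delete the edges with $\lambda_r(x)=0$, which contribute to none of the sums. Let $H^+$ be the subgraph of $H$ induced on the nodes with $u_i>0$. It contains $\sigma$. By \eqref{eq:oldphi}, its nodes are those that can be reached from every node of $H$. Hence no edge leaves $H^+$, the graph $H^+$ is strongly connected, and its edges are exactly the reactions of $H$ with $v_r>0$. The same description applies to any other component on which $u$ is not zero. The space $W=V_{\supp v}$ is the direct sum of the spans of these subgraphs.

Choose a node $i_0$ of $\sigma$. Take a generic $\xi\in W$ whose summand for $H^+$ is
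\[
\sum_{i\in H^+,\ i\ne i_0}c_i\,(e_{i_0}-e_i),\qquad c_i>0 .
\]
In a spanning tree of $H^+$, the coordinate of this vector on an edge is positive exactly when the edge points towards $i_0$. The same holds after contracting $\sigma$ to one node. In \eqref{eq:DPi}, terms that contain a reaction of rate zero vanish, and the other components contribute the same factor to $\Pi_\sigma$ and to $D$. Therefore
\[
w_\sigma(v)=\frac{\sum_{\gamma\in\mathcal C_{H^+}(\sigma)}v^\gamma}{\sum_{\tau\in\mathcal T_{H^+}(i_0)}v^\tau}
=u_{i_0}\,\frac{\sum_{\gamma\in\mathcal C_{H^+}(\sigma)}\lambda^\gamma}{\sum_{\tau\in\mathcal T_{H^+}(i_0)}\lambda^\tau}.
\]
For the second equality, note that every node of $H^+$ is the source of exactly one edge of $\gamma$, and every node except $i_0$ is the source of exactly one edge of $\tau$.

Since no edge leaves $H^+$, replacing $H^+$ by $H$ multiplies both sums on the right by the same positive number, namely the total label of the forests directed towards $H^+$. Inserting \eqref{eq:oldphi} for $u_{i_0}$ now gives \eqref{eq:oldrate}.
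\end{proof}

\subsection{Basic properties of the reduced network}

\paragraph{Kinetics.}

\begin{proof}[Proof of Proposition~\ref{prop:massaction}: \textbf{Mass-action kinetics}]
For $\sigma\in\cE$ put $z=\sum_r\sigma_r\rho(y_r)=\sum_r\sigma_r\rho(y'_r)$. At every positive point $(x,u)$,
\begin{equation}\label{eq:monomial}
\kappa(x,u)^\sigma=k^\sigma x^{y_\sigma}u^z,\qquad \kappa(x,u)^{\bs}=k^{\bs}x^{y'_\sigma}u^z .
\end{equation}
Statement (i) follows from \eqref{eq:monomial}, (B) and (C). The first claim of (ii) follows from \eqref{eq:monomial} at $(x_*,u_*)$.

Let $a_r=\ln(v_r/\bar v_r)$. Then $a\cdot\bs=-a\cdot\sigma$, and (B) gives $a\cdot\sigma=\ln(w_\sigma/w_{\bs})$. Taking the scalar product of (A) with $a$, we get
\[
a\cdot(v-\bar v)=2\sum_{\sigma\in\cE}w_\sigma\,a\cdot\sigma=\sum_{\sigma\in\cE}(w_\sigma-w_{\bs})\ln\frac{w_\sigma}{w_{\bs}} .
\]
If $\sigma\notin\Delta$, then $y_\sigma=y'_\sigma$, and the first claim gives $k^\sigma=k^{\bs}$. Then $v^\sigma=v^{\bs}$ by \eqref{eq:monomial}, so the term of $\sigma$ vanishes.
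\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:continuous}: \textbf{Continuous kinetics}]
Let $N$ be the least common multiple of the indices of all bases. Given $v\in K$, put $W=V_{\supp v}$. Let $\beta=(\beta_1,\dots,\beta_l)$ range over the ordered bases of $W$ formed by reactions, and define
\[
\Lambda_\beta=\bigoplus_{i=1}^l\Z\,N^ib_{\beta_i},\qquad
P_\beta(v)=\prod_{i=1}^l\frac{v_{\beta_i}}{\sum\{v_r\mid b_r\notin V_{\{\beta_1,\dots,\beta_{i-1}\}}\}} .
\]
The number $P_\beta(v)$ is the probability of obtaining $\beta$ when linearly independent reactions are drawn one at a time, in proportion to their rates. So $\sum_\beta P_\beta(v)=1$. The lattice $\Lambda_\beta$ spans $W$ and lies in $NL\cap W$, so it is admissible for $\cR_W$. Let $w^\beta_\sigma(v)$ be the weights it defines, with $w^\beta_\sigma(v)=0$ if $\supp\sigma\not\subseteq\cR_W$. Put
\[
\widehat w_\sigma(v)=\sum_\beta P_\beta(v)\,w^\beta_\sigma(v).
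\]
These functions are subtraction-free for each fixed support. They satisfy (A)--(C), because they are convex combinations of weights from finitely many lattices. If $\Lambda_0=L$, then $N=1$ and $\Lambda_\beta=L\cap W$ for all $\beta$, so $\widehat w=w$. The proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:massaction} therefore apply to $\widehat w$. It remains to prove continuity.

\emph{Step 1: reduction to one lattice.}
Let $v\to v^*$ along a sequence in $K$. By passing to subsequences we may assume that $V_{\supp v}$ is constant. By passing to the corresponding subnetwork we may assume that every $v$ in the sequence is regular. We keep the same $N$, and $NL$ remains admissible. From now on, put $W=V_{\supp v^*}$ and $l=\dim W$. For an ordered basis $\beta$ of $V$, let $\beta'$ denote its first $l$ terms.

Fix an ordered basis of $W$. The sum of $P_\beta(v)$ over all $\beta$ whose initial part $\beta'$ is this basis equals the product of the first $l$ factors, and so tends to $P_{\beta'}(v^*)$. These limits add up to $1$, so the total probability of the remaining $\beta$ tends to $0$. All weights are bounded by (C). It thus suffices to show that
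\[
w^\beta_\sigma(v)\to w^{\beta'}_\sigma(v^*)\qquad\text{whenever $\beta'$ is a basis of $W$.}
\]
If $\supp\sigma\not\subseteq\cR_W$, this follows from (C). So assume $\supp\sigma\subseteq\cR_W$, and take $\Lambda=\Lambda_\beta$. Note that $\Lambda\cap W=\Lambda_{\beta'}$.

\emph{Step 2: labels and indices factor.}
Let $F$ be a basis of $V/W$, so that $V=W\oplus V_F$. Since $\beta'\cup F$ is a basis, $NL\subseteq L_{\beta'}\oplus L_F$. Also $N^lL_{\beta'}\subseteq\Lambda_{\beta'}$. Hence
\[
\Lambda\subseteq\Lambda_{\beta'}+N^{l+1}L\subseteq\Lambda_{\beta'}\oplus N^lL_F .
\]
So the $W$-component of an element of $\Lambda$ lies in $\Lambda$, and then its $V_F$-component does too. By \eqref{eq:piF},
\[
\pi(F'\cup F)=\pi(F')\,\pi(F)\qquad\text{for all }F'\subseteq\cR_W .
\]
If $F'$ spans $W$, we also have $\iota(F'\cup F)=[L_{\cR_W}:L_{F'}]\;\iota(\cR_W\cup F)$.

\emph{Step 3: the leading terms.}
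Take $\xi=\xi_1+\varepsilon\xi_2$, where $\xi_1\in W$ is generic for $\cR_W$, $\xi_2\in V$ is generic, and $\varepsilon>0$ is small and fixed. Call a member of $\Theta_\xi$ or $\Gamma_\xi(\sigma)$ \emph{leading} if its intersection with $\cR_W$ spans $W$. The leading members are exactly the sets $F'\cup F$ of the following form. The set $F'$ belongs to $\Theta_{\xi_1}$, respectively $\Gamma_{\xi_1}(\sigma)$, formed in $\cR_W$. The set $F$ is a basis of $V/W$ in which the class of $\xi_2$ has positive coordinates.

By Step 2, the leading members contribute $D'(v)Z(v)$ to $D(v)$ and $\Pi'_\sigma(v)Z(v)$ to $\Pi_\sigma(v)$, where
\[
Z(v)=\sum_F\iota(\cR_W\cup F)\,\pi(F).
\]
Here $D'$ and $\Pi'_\sigma$ are the sums \eqref{eq:DPi} for $\cR_W$, $\Lambda_{\beta'}$ and $\xi_1$. With $\xi_1$ fixed, they are continuous on the whole nonnegative orthant.

\emph{Step 4: the other terms.}
Let $\tau$ be a basis such that $\tau\cap\cR_W$ does not span $W$. There is an $r\in\supp v^*$ with $b_r\notin V_{\tau\cap\cR_W}$. The expansion of $b_r$ in $\tau$ involves some $r'\in\tau\setminus\cR_W$, and $(\tau\setminus r')\cup r$ is a basis. Since $v_{r'}\to0$ and $v_r\to v^*_r>0$, inequality \eqref{eq:lower} gives
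\[
v^\tau\le\frac{v_{r'}}{v_r}\,M(v)=o(D(v)).
\]
If $\gamma\in\Gamma_\xi(\sigma)$ is not leading, then removing one reaction of $\sigma$ leaves such a basis. So $v^\gamma=o(D(v))$ as well. By \eqref{eq:pibounds},
\[
D=D'Z+o(D),\qquad \Pi_\sigma=\Pi'_\sigma Z+o(D).
\]
As $D'(v^*)>0$, we conclude that $Z/D\to1/D'(v^*)$. Hence $\Pi_\sigma/D$ tends to $\Pi'_\sigma(v^*)/D'(v^*)=w^{\beta'}_\sigma(v^*)$.
\end{proof}

\paragraph{Conservation laws.}

\begin{proof}[Proof of Proposition~\ref{prop:conservation}: \textbf{Conservation laws}]
Let $S_0=\{z\in\R^p\mid(z,0)\in S\}$. A vector $z$ is orthogonal to $\zeta(S^\perp)$ exactly when $(z,0)\in S$. Hence $S_0^\perp=\zeta(S^\perp)$.

Let $Y=\{v\in\R^\cR\mid\sum_rv_rb_r=0\}$. The linear map $v\mapsto\sum_rv_r\zeta(y'_r-y_r)$ sends $Y$ onto $S_0$. Since $\cE$ generates $K$, it sends the span of $K$ onto $\widetilde S$. So $\widetilde S\subseteq S_0$. If $K$ contains a positive vector, then $K$ spans $Y$ and $\widetilde S=S_0$. Taking orthogonal complements gives both claims.
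\end{proof}

\paragraph{Minimality.}

\begin{proof}[Proof of Proposition~\ref{prop:minimal}: \textbf{All elementary routes are needed}]
For a route $\eta$ write $\eta^\circ=\eta-\bar\eta$. This vector belongs to
\[
\mathcal Z=\Big\{z\in\R^\cR\ \Big|\ \bar z=-z,\ \sum_rz_rb_r=0\Big\}.
\]
Fix $\sigma\in\cE$ with $\sigma\ne\bs$. As in the proof of Lemma~\ref{lem:reversal}, the supports of $\sigma$ and $\bs$ are disjoint. Let $O$ be the set of reactions in neither support. If $z\in\mathcal Z$ vanishes on $O$, then its restriction to $\supp\sigma$ is a relation, so $z$ is a multiple of $\sigma^\circ$.

Choose $z\in\mathcal Z$ whose support contains the support of every element of $\mathcal Z$. Next choose $\alpha\in\R^\cR$ with $\bar\alpha=-\alpha$ that vanishes outside $O$ and has the same signs as $z$ on $O$. These conditions define a relatively open orthant. On it, $\alpha\mapsto\alpha\cdot\eta^\circ$ is a nonzero linear function whenever $\eta^\circ$ does not vanish on $O$. Since $\cF$ is finite, we can choose $\alpha$ such that
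\begin{equation}\label{eq:genericalpha}
\eta\in\cF,\quad\alpha\cdot\eta^\circ=0\quad\Longrightarrow\quad\eta^\circ\in\R\,\sigma^\circ .
\end{equation}

For small $\varepsilon>0$, the vectors $J=\sigma^\circ+\varepsilon z$ and $a=\alpha+\varepsilon\sigma^\circ$ have the same sign in every coordinate. Put
\[
v_r=\frac{J_r}{1-e^{-a_r}}\ \text{ if }a_r\ne0,\qquad v_r=1\ \text{ otherwise.}
\]
Then $v>0$, $v-\bar v=J$ and $v_r/\bar v_r=e^{a_r}$. As $J\in\mathcal Z$, we have $v\in K$. Let $w_\eta$ be the numbers given by the hypothesis. Pairing each $\eta$ with $\bar\eta$ in (A), we get
\[
J=\sum_{\eta\in\cF,\ w_\eta>w_{\bar\eta}}(w_\eta-w_{\bar\eta})\,\eta^\circ .
\]
By (B), $w_\eta=e^{a\cdot\eta^\circ/2}w_{\bar\eta}$. So every $\eta$ in this sum has $a\cdot\eta^\circ>0$. For small $\varepsilon$ this implies $\alpha\cdot\eta^\circ\ge0$.

Thus $J$ lies in the cone generated by the vectors $\eta^\circ$ with $\eta\in\cF$ and $\alpha\cdot\eta^\circ\ge0$. This cone is closed and does not depend on $\varepsilon$, so it contains $\sigma^\circ$. Since $\alpha\cdot\sigma^\circ=0$, a nonnegative representation of $\sigma^\circ$ uses only generators with $\alpha\cdot\eta^\circ=0$. By \eqref{eq:genericalpha} these are multiples of $\sigma^\circ$, and at least one of them must be a positive multiple.
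\end{proof}

\begin{thebibliography}{99}

\bibitem{AFE20} F. Avanzini, G. Falasco, M. Esposito: Thermodynamics of non-elementary chemical reaction networks. New J. Phys. 22 (2020). arXiv:2008.10495.

\bibitem{AFE23} F. Avanzini, N. Freitas, M. Esposito: Circuit theory for chemical reaction networks. Phys. Rev. X 13 (2023). arXiv:2210.08035.

\bibitem{CGQS} Y. Chen, W.-J. Gao, L.-Y. Qiao, Y. Sheng: The limit of mesoscopic one-way fluxes in a nonequilibrium chemical reaction with complex mechanism. arXiv:2111.07497.

\bibitem{FLWW} E. Feliu, C. Lax, S. Walcher, C. Wiuf: Quasi-steady state and singular perturbation reduction for reaction networks with non-interacting species. arXiv:1908.11270.

\bibitem{FW} E. Feliu, C. Wiuf: Variable elimination in chemical reaction networks with mass-action kinetics. SIAM J. Appl. Math. 72, 959--981 (2012).

\bibitem{Hill} T. L. Hill: Free Energy Transduction in Biology. Academic Press (1977).

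\bibitem{Horiuti} J. Horiuti: Theory of reaction rates as based on the stoichiometric number concept. Ann. N.Y. Acad. Sci. 213, 5--30 (1973).

\bibitem{MR} S. M\"uller, G. Regensburger: Elementary vectors and conformal sums in polyhedral geometry and their relevance for metabolic pathway analysis. Front. Genet. 7 (2016). arXiv:1512.00267.

\bibitem{PQBG} Y. Peng, H. Qian, D. A. Beard, H. Ge: Universal relation between thermodynamic driving force and one-way fluxes in a nonequilibrium chemical reaction with complex mechanism. Phys. Rev. Research 2 (2020). arXiv:1911.11956.

\bibitem{RGZN} O. Radulescu, A. N. Gorban, A. Zinovyev, V. Noel: Reduction of dynamical biochemical reactions networks in computational biology. Front. Genet. 3, 131 (2012).

\bibitem{SWF} M. S\'aez, C. Wiuf, E. Feliu: Graphical reduction of reaction networks by linear elimination of species. J. Math. Biol. 74, 195--237 (2017).

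\bibitem{SWF19} M. S\'aez, C. Wiuf, E. Feliu: Nonnegative linear elimination for chemical reaction networks. SIAM J. Appl. Math. 79, 2434--2455 (2019).

\bibitem{SH} S. Schuster, C. Hilgetag: On elementary flux modes in biochemical reaction systems at steady state. J. Biol. Syst. 2, 165--182 (1994).

\bibitem{Stanley} R. P. Stanley: Combinatorial reciprocity theorems. Adv. Math. 14, 194--253 (1974).

\bibitem{Temkin} M. I. Temkin: The kinetics of stationary reactions (in Russian). J. Res. Inst. Catalysis, Hokkaido Univ. 16, 355--365 (1968).

\bibitem{Wachspress} E. L. Wachspress: A Rational Finite Element Basis. Academic Press (1975).

\bibitem{WRE} A. Wachtel, R. Rao, M. Esposito: Thermodynamically consistent coarse graining of biocatalysts beyond Michaelis--Menten. New J. Phys. 20 (2018). arXiv:1709.06045.

\bibitem{Warren} J. Warren: Barycentric coordinates for convex polytopes. Adv. Comput. Math. 6, 97--108 (1996).

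\end{thebibliography}

\end{document}
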